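\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\NC}{\mathrm{NC}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Kr}{\mathrm{Kr}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dH}{d_{H}}
\reversemarginpar

\begin{document}

\title{\textbf{\Large Short Proofs for Meandric Systems with Shallow Top,}\\
\textbf{\Large via Rooted Non-Crossing Partitions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A meandric system with shallow top is described by an interval partition and a
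non-crossing partition of $\{1,\ldots,n\}$. Its number of components is $n$ minus
the distance between these partitions in the Hasse diagram of $\NC(n)$.
Goulden, Nica and Puder counted the connected systems of this kind, and showed
that the mean number of components is $\frac n3+\frac{28}{27}+o(1)$. We give short
proofs of both theorems. The distance is computed directly in the Hasse diagram,
as a sum over blocks. A classical encoding by first points and block sizes, which
we prove in full, then reduces both questions to counting lists of non-negative
integers with a given sum. No planar topology, functional equation, Lagrange
inversion or singularity analysis is needed.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

\subsubsection*{Setting of the paper}

Let $\NC(n)$ be the lattice of non-crossing partitions of $[n]=\{1,\ldots,n\}$,
and let $\dH$ be the graph distance in its Hasse diagram. Two partitions
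$\pi,\rho\in\NC(n)$ determine a meandric system $M(\pi,\rho)$: draw $\pi$ above a
line and $\rho$ below it, thicken the drawing, and take its boundary curves.
Hall \cite{Hal06} and Savitt \cite{Sav09} showed that
\begin{equation}\label{eq:components}
\bigl(\mbox{number of components of }M(\pi,\rho)\bigr)=n-\dH(\pi,\rho).
\end{equation}
In particular, the connected systems, called \emph{meanders}, correspond to the
pairs at distance $n-1$. We quote \eqref{eq:components} only to explain the
terminology. The theorems below are statements about $\dH$, and our proofs do not
use \eqref{eq:components}.

For unrestricted $\pi$ and $\rho$, counting meanders is a well-known open problem.
The mean number of components is asymptotic to a constant times $n$, by a theorem
of F\'eray and Th\'evenin \cite{FT23}, who express the constant as an infinite
sum over meanders.

\subsubsection*{The two theorems on systems with shallow top}

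Let $\Int(n)\subseteq\NC(n)$\marginpar{$\Int(n)$} consist of the partitions whose
blocks are intervals. The system $M(\pi,\rho)$ has \emph{shallow top} if
$\pi\in\Int(n)$. For this class, Goulden, Nica and Puder obtained the following
two results, which are the main theorems of \cite{GNP20}. Here $|\pi|$ is the
number of blocks of $\pi$, and $\Cat_n=\frac1{n+1}\binom{2n}{n}=|\NC(n)|$.

\begin{thm}[{\cite[Theorem 1.1]{GNP20}}]\label{thm:count}
Let $1\le m\le n$. The number of pairs $(\pi,\rho)\in\Int(n)\times\NC(n)$ with
$\dH(\pi,\rho)=n-1$ and $|\pi|=m$ is
\begin{equation}\label{eq:count}
N(m,n)=\frac1n\binom{n}{m-1}\binom{n+m-1}{n-m}.
\end{equation}
The sum of these numbers over $m=1,\ldots,n$ therefore counts all meanders of
order $n$ with shallow top.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{GNP20}}]\label{thm:mean}
Let $d_n$ be the mean of $\dH(\pi,\rho)$ over $\Int(n)\times\NC(n)$. Then
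\[
\lim_{n\to\infty}\Bigl(d_n-\frac23\,n\Bigr)=-\frac{28}{27}.
\]
\end{thm}

We deduce both theorems from two elementary facts. The first
(Proposition~\ref{prop:distance}) says that, if $S$ is the set of right endpoints
of the blocks of $\pi\in\Int(n)$ and $\theta$ is the Kreweras complement of
$\rho$, then
\[
\dH(\pi,\rho)=n-1-\sum_{V\in\theta}\bigl|\,|V\cap S|-1\,\bigr|.
\]
The second (Proposition~\ref{prop:code}) concerns non-crossing partitions of
points on a circle with one distinguished block. It says that the first points and
the sizes of the other blocks can be prescribed freely, and determine the
partition. Each factor in \eqref{eq:count} then has a direct meaning:
$\binom n{m-1}$ chooses the first points, $\binom{n+m-1}{n-m}$ distributes the
points outside $S$ on the two sides of each point of $S$ within its block, and $n$
counts rotations.

\subsubsection*{Relation to earlier proofs}

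Theorem~\ref{thm:count} has two proofs in \cite{GNP20}. The principal one
constructs a bijection with decorated plane trees and counts these by Lagrange
inversion. The other, due to the referee of that paper \cite[Remark 7.3]{GNP20},
is the shortest we know of and the closest to ours. It relies on
\eqref{eq:components} and on the characterization of meanders by trees, which
comes from Euler's formula (see \cite{Fra98} and \cite[Section 4]{GNP20}). It then
passes to Kreweras complements, and so reduces the problem to counting
non-crossing partitions with one marked point in each block. These are counted by
combining the moment--cumulant functional equation \cite[Theorem 10.23]{NS06}
with Lagrange inversion.

We keep the referee's idea of passing to complements with marked points, and the
use of rotations. What we remove are the four results on which that argument
rests. One paragraph in Section~\ref{sec:distance} takes the place of
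\eqref{eq:components} and the tree criterion. One induction in
Section~\ref{sec:code} takes the place of the functional equation and Lagrange
inversion.

Theorem~\ref{thm:mean} is proved in \cite[Section 8]{GNP20} by a separate
argument, which decomposes a generating function according to $\pi\vee\rho$,
differentiates a functional equation, and applies singularity analysis. Here it
follows from the same two facts by linearity of expectation.

\begin{rem}\label{rem:credit}
Both facts have antecedents. Our contribution is the direct proof of the first,
and the use of the two together.
\begin{enumerate}
\item The distance formula is a reformulation of \cite[Proposition 5.2]{GNP20}.
Fukuda and Nechita \cite[Section 3]{FN24} obtained the same sum over blocks for
the number of components, by following the curves, in the case where the block of
$n$ contains no other point of $S$. They then summed over $S$ block by block, and
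used free and Boolean cumulants to describe the generating series of systems with
shallow top.
\item The encoding is classical. Versions of it are due to Edelman \cite{Ede80}
and to Dershowitz and Zaks \cite{DZ86}, and ours is essentially the one used by
Athanasiadis \cite{Ath98} in type $B$. See also \cite{LYHC98} for a bijective
count by block sizes. The consequence \eqref{eq:rootsize} below appears in
\cite[Theorem 1]{Ari12}.
\end{enumerate}
\end{rem}

\subsubsection*{Paper organization}

Section~\ref{sec:background} lists the standard properties of $\NC(n)$ that we
assume. Section~\ref{sec:distance} proves the distance formula, and
Section~\ref{sec:code} the encoding. Theorem~\ref{thm:count} is proved in
Section~\ref{sec:count}, where we also note an extension to any number of
components. Theorem~\ref{thm:mean} is proved in Section~\ref{sec:mean}.

\section{Background on \texorpdfstring{$\NC(n)$}{NC(n)} and the Kreweras Complement}
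\label{sec:background}

\begin{defn}
\begin{enumerate}
\item Two distinct blocks $V,W$ of a partition of $[n]$ \emph{cross} if there are
$a<b<c<d$ with $a,c$ in one of them and $b,d$ in the other. The set $\NC(n)$
consists of the partitions in which no two blocks cross. This condition depends
only on the cyclic order of $[n]$, so rotations preserve $\NC(n)$.
\item We write $\pi\le\rho$ if each block of $\pi$ lies in a block of $\rho$. The
Hasse diagram $\cH_n$\marginpar{$\cH_n$} is the undirected graph of the covering
relation of this order on $\NC(n)$.
\item The \emph{Kreweras complement} $\Kr(\rho)$\marginpar{$\Kr$} of
$\rho\in\NC(n)$ is the partition of $[n]$ in which $i<j$ share a block exactly
when $\{i+1,\ldots,j\}$ is a union of blocks of $\rho$.
\end{enumerate}
\end{defn}

Besides $|\NC(n)|=\Cat_n$, we assume only the following textbook facts
(see \cite{Kre72} or \cite[Lectures 9 and 10]{NS06}).
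\begin{itemize}
\item Two elements of $\NC(n)$ are adjacent in $\cH_n$ if and only if one arises
from the other by splitting a block in two.
\item The map $\Kr$ is an anti-automorphism of the poset $\NC(n)$, and
$|\rho|+|\Kr(\rho)|=n+1$. Consequently $\Kr$ preserves $\dH$, and the mean number
of blocks over $\NC(n)$ is $\frac{n+1}2$.
\end{itemize}

\section{An Expression for the Distance from an Interval Partition}
\label{sec:distance}

\begin{defn}
For $\pi\in\Int(n)$, let $S(\pi)$\marginpar{$S(\pi)$} be the set of largest
elements of the blocks of $\pi$. The map $\pi\mapsto S(\pi)$ is a bijection from
$\Int(n)$ onto the subsets of $[n]$ containing $n$, and $|S(\pi)|=|\pi|$.
\end{defn}

\begin{prop}\label{prop:distance}
Let $\pi\in\Int(n)$ and $\rho\in\NC(n)$, and put $S=S(\pi)$. Then
\begin{equation}\label{eq:distance}
\dH(\pi,\rho)=n-1-f(\Kr(\rho)),\qquad\mbox{where}\quad
f(\theta)=\sum_{V\in\theta}\bigl|\,|V\cap S|-1\,\bigr|.
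\end{equation}
\end{prop}

\begin{proof}
By the definition of $\Kr$, the partition $\tau=\Kr(\pi)$ consists of the block
$S$ and $n-|S|$ singletons, so $f(\tau)=n-1$. It thus suffices to show that
$\dH(\tau,\theta)=f(\tau)-f(\theta)$ for all $\theta\in\NC(n)$.

Splitting a block in two lowers $f$ by $1$ if both parts meet $S$, and raises $f$
by $1$ otherwise. This gives $\dH(\tau,\theta)\ge f(\tau)-f(\theta)$. Moreover,
every $\theta\ne\tau$ has a neighbour on which $f$ is larger. Indeed, if some
point outside $S$ is not a singleton of $\theta$, split it off. If there is no
such point, then $\theta<\tau$, and the first step of a saturated chain from
$\theta$ to $\tau$ merges two subsets of $S$. Moving repeatedly to such a
neighbour, we must arrive at $\tau$, and this takes $f(\tau)-f(\theta)$ steps.
\end{proof}

\section{A Bijection for Rooted Non-Crossing Partitions}\label{sec:code}

\begin{defn}
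Let $X$ be a finite non-empty set of points on a circle; when $X=[n]$, the points
are numbered clockwise. A \emph{rooted partition} of $X$ is a non-crossing
partition with a distinguished block $B$, the \emph{root}. A block $V\ne B$ does
not cross $B$, so it lies in one of the arcs into which $B$ cuts the circle. The
first point of $V$ along this arc, in the clockwise direction, is the
\emph{leader} of $V$. The \emph{code} of the rooted partition is the function
\[
w\colon X\to\{0,1,2,\ldots\},\qquad
w(x)=\begin{cases}
|V| & \mbox{if $x$ is the leader of a block $V\ne B$,}\\
0 & \mbox{otherwise.}
\end{cases}
\]
Its sum is $|X|-|B|$.
\end{defn}

\begin{prop}\label{prop:code}
Every function $w\colon X\to\{0,1,2,\ldots\}$ with sum less than $|X|$ is the code
of exactly one rooted partition of $X$.
\end{prop}

\begin{proof}
We use induction on $|X|$. The zero function is the code of the one-block
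partition and of no other. If $w\ne0$, cut the circle just before each point
where $w$ is positive. The sizes of the pieces add up to more than the sum of
$w$, so some piece, starting at $x$ say, has at least $a=w(x)\geq1$ points. Let
$I$ consist of its first $a$ points. Then $w$ vanishes on $I\setminus\{x\}$.

We claim that, in any rooted partition with code $w$, the block $V$ led by $x$
equals $I$. List $V$ clockwise as $x=v_1,\ldots,v_a$. If $V\ne I$, take the first
$i<a$ for which the point $y\in X$ following $v_i$ is not $v_{i+1}$. Then
$y\in I\setminus\{x\}$. The open arc from $v_i$ to $v_{i+1}$ avoids the root, and
it contains the whole block of $y$, since that block does not cross $V$. Hence
$y$ is a leader, contradicting $w(y)=0$.

A block of consecutive points crosses nothing. So deleting $I$ is a bijection from
the rooted partitions of $X$ having $I$ as a non-root block (necessarily led by
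$x$) onto the rooted partitions of $X\setminus I$. It preserves the leaders and
sizes of the other blocks. The restriction of $w$ to $X\setminus I$ has sum less
than $|X|-a$, and the induction hypothesis finishes the proof.
\end{proof}

For example, let $X=[8]$ and $w=(0,2,1,0,0,0,3,0)$. We can remove $\{3\}$, then
$\{2,4\}$, then $\{7,8,1\}$, and what remains is the root $\{5,6\}$.

\section{Enumerative Consequences of the Bijection}\label{sec:count}

\begin{proof}[Proof of Theorem \ref{thm:count}]
By Proposition~\ref{prop:distance}, $N(m,n)$ counts the partitions
$\theta\in\NC(n)$ with $m$ blocks and one marked point in each block, such that
the point $n$ is marked. By rotation, we get the same number if we require any
other given point $s$ to be marked. Let $s$ range over $[n]$, and take its block as
the root. This shows that $nN(m,n)$ counts the rooted partitions of $[n]$ with $m$
blocks and one marked point in each block.

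By Proposition~\ref{prop:code}, a rooted partition with $m$ blocks amounts to an
arbitrary set of $m-1$ leaders, together with arbitrary block sizes
$a_1,\ldots,a_m\ge1$ of sum $n$. (List the blocks by increasing leader, with the
root last.) Marking a point in the $i$th block amounts to writing
$a_i=\ell_i+1+r_i$, where $\ell_i,r_i\ge0$ count the smaller and the larger points
of that block. So we are choosing $m-1$ points of $[n]$, and $2m$ non-negative
integers $\ell_1,r_1,\ldots,\ell_m,r_m$ of sum $n-m$. Therefore
\[
nN(m,n)=\binom n{m-1}\binom{n+m-1}{n-m}.\qedhere
\]
\end{proof}

The same count handles any number of components, and gives a product formula for
the coefficients of the shallow-top series studied in \cite{FN24}. This extension
is not needed for either theorem.

\begin{prop}\label{prop:general}
Let $1\le h\le m\le n$ and $0\le e\le n-m$. The number of pairs
$(\pi,\rho)\in\Int(n)\times\NC(n)$ with
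\[
|\pi|=m,\qquad|\rho|=n+1-h-e,\qquad\dH(\pi,\rho)=n-1-(m-h+e)
\]
is
\[
\frac1n\binom n{h-1}\binom{n-h+1}{e}\binom mh\binom{n+h-1}{n-m-e}.
\]
\end{prop}

\begin{proof}
Mark the $m$ points of $S(\pi)$. By \eqref{eq:distance}, the conditions say that
$h$ blocks of $\Kr(\rho)$ contain marked points and $e$ blocks do not. As before,
multiplying the count by $n$ replaces the marked point $n$ by an arbitrary
distinguished marked point $s$, whose block is the root.

The first two binomial coefficients choose the leaders of the two kinds of
non-root blocks. Next choose the numbers $m_1,\ldots,m_h\ge1$ of marked points in
the blocks that have any, root last, and the rank $r\le m_h$ of $s$ among the
marked points of the root. The partial sums of $m_1,\ldots,m_{h-1},r$ form an
arbitrary $h$-element subset of $[m]$, which gives the third coefficient. Finally,
read each block in increasing order. The marked points separate the $n-m$ unmarked
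ones into $m+h+e$ runs, of which $e$ specified ones must be non-empty. The last
coefficient chooses their lengths. By Proposition~\ref{prop:code}, each set of
choices occurs exactly once.
\end{proof}

\section{The Average Distance in the Graphs \texorpdfstring{$\cH_n$}{H(n)}}
\label{sec:mean}

We first express $d_n$ as a finite sum.

\begin{prop}\label{prop:exact}
For $n\ge1$,
\[
d_n=n-1-\frac{2}{\Cat_n}\sum_{k=1}^{n-1}2^{-k}\binom{2n-k-1}{n}.
\]
\end{prop}

\begin{proof}
Choose $(\pi,\rho)$ uniformly. Then $\theta=\Kr(\rho)$ is uniform in $\NC(n)$, and
$S=S(\pi)$ consists of $n$ and an independent uniform subset of $[n-1]$. For an
integer $j\ge0$, we have $|j-1|=j-1$ unless $j=0$, when the two sides differ by
$2$. Hence
\[
f(\theta)=|S|-|\theta|+2\,\#\{B\in\theta: B\cap S=\emptyset\}.
\]
Both $|S|$ and $|\theta|$ have mean $\frac{n+1}2$, so only the last term
contributes to the mean of $f(\theta)$.

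A block of size $k$ avoids $S$ with probability $2^{-k}$ if it does not contain
$n$, and with probability $0$ if it does. By Proposition~\ref{prop:code}, the pairs
$(\theta,B)$ with $B\in\theta$ and $|B|=k$ correspond to the lists of $n$
non-negative integers with sum $n-k$. Their number is thus
\begin{equation}\label{eq:rootsize}
\binom{2n-k-1}{n-1}.
\end{equation}
By rotation, a fraction $\frac{n-k}n$ of them have $n\notin B$, which leaves
$\binom{2n-k-1}{n}$ pairs. Now take expectations in \eqref{eq:distance}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
For $1\le k<n$ we have
\[
\frac1{\Cat_n}\binom{2n-k-1}{n}=(n+1)\prod_{i=0}^k\frac{n-i}{2n-i}
=\frac{n+1}{2^{k+1}}\,q_{n,k},\qquad
q_{n,k}:=\prod_{i=1}^k\Bigl(1-\frac i{2n-i}\Bigr).
\]
Put $q_{n,k}=0$ for $k\ge n$. Since $\sum_{k\ge1}4^{-k}=\frac13$,
Proposition~\ref{prop:exact} becomes
\[
d_n-\frac23\,n=-\frac43+\sum_{k\ge1}4^{-k}\,(n+1)(1-q_{n,k}).
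\]
For fixed $k$, expanding the product shows that $(n+1)(1-q_{n,k})$ tends to
$\sum_{i=1}^k\frac i2=\frac{k(k+1)}4$. This quantity also lies between $0$ and
$k(k+1)$ for every $n$. That is clear for $k\ge n$, and for $k<n$ it follows from
$1-q_{n,k}\le\sum_{i=1}^k\frac i{2n-i}\le\sum_{i=1}^k\frac i{n+1}$. By dominated
convergence and the identity $\sum_{k\ge1}k(k+1)x^k=2x/(1-x)^3$ at $x=\frac14$,
\[
\lim_{n\to\infty}\Bigl(d_n-\frac23\,n\Bigr)
=-\frac43+\frac14\sum_{k\ge1}\frac{k(k+1)}{4^k}
=-\frac43+\frac8{27}=-\frac{28}{27}.\qedhere
\]
\end{proof}

\end{document}
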